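\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\tn}{\theta_{n}}
\newcommand{\ta}{\theta_{\alpha}}
\newcommand{\vta}{\vartheta_{\alpha}}
\newcommand{\vtn}{\vartheta_{n}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\as}{\hspace{1cm}\text{a.s.}}

\begin{document}
\title[Limit theorems for recursive superquantile estimators]
{A short proof of the limit theorems for recursive superquantile estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the limit theorems of Bercu, Costa and Gadat for two stochastic approximation
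estimators of the superquantile. A pathwise identity and an elementary exponential bound reduce both estimators to
the same weighted sum of independent and identically distributed random variables. The quadratic strong law, the law
of iterated logarithm and the joint asymptotic normality then follow from textbook results, for fast and slow steps
together. For slow steps, the law of iterated logarithm is false under the moment assumption originally stated, and
we prove it under the necessary and sufficient additional condition.
\end{abstract}

\maketitle

\section{Introduction}

Quantiles and superquantiles are two standard measures of risk, and both can be estimated from a stream of data by
algorithms of Robbins--Monro type \cite{RM}. Fix $0<\alpha<1$ and an integrable random variable $X$ with density $f$
and distribution function $F$. We suppose that the equation $F(\theta)=\alpha$ has a single solution $\ta$, as
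happens when $F$ is strictly increasing. This is the quantile of order $\alpha$, and the associated superquantile is
\begin{equation}
\label{DEFSQ}
\vta=\dE[X\,|\,X\geq\ta]=\ta+\frac{\dE[(X-\ta)^+]}{1-\alpha}.
\end{equation}
Bercu, Costa and Gadat \cite{BCG} described the fluctuations of two recursive estimators of $\vta$ through a
quadratic strong law (QSL), a law of iterated logarithm (LIL) and a central limit theorem. Our aim is to obtain these
results by a short argument which borrows no rate of convergence from the theory of stochastic algorithms.

\vspace{1ex}
\noindent
Section \ref{S-O} recalls the algorithms and the related work, and Section \ref{S-MR} contains the statements.
The three lemmas on which everything rests are proved in Section \ref{S-LA}. We apply them to the almost sure results
in Section \ref{S-AS} and to the asymptotic normality in Section \ref{S-AN}.

\section{Overview of earlier work}
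\label{S-O}

Given independent copies $X_1,X_2,\ldots$ of $X$, the quantile is estimated by
\begin{equation}
\label{ALGOQ}
\theta_{n+1}=\tn+a_nU_{n+1}, \hspace{1cm} U_{n+1}=\alpha-\rI_{\{X_{n+1}\leq\tn\}}.
\end{equation}
The standard and the convexified estimators of the superquantile are
\begin{equation}
\label{ALGOSQ}
\left\{
\begin{aligned}
\widehat\vartheta_{n+1}&=(1-b_n)\widehat\vartheta_n+b_nY_{n+1}, &\qquad
Y_{n+1}&=\frac{X_{n+1}\rI_{\{X_{n+1}>\tn\}}}{1-\alpha},\\
\widetilde\vartheta_{n+1}&=(1-b_n)\widetilde\vartheta_n+b_nZ_{n+1}, &
Z_{n+1}&=\tn+\frac{(X_{n+1}-\tn)^+}{1-\alpha},
\end{aligned}
\right.
\end{equation}
the second one being suggested by the variational formula of \cite{RU}. We write $\cF_n$ for the $\sigma$-algebra
generated by the initial values and $X_1,\ldots,X_n$. The initial values are arbitrary, subject as usual to $X_{n+1}$
being independent of $\cF_n$ for $n\geq1$. The steps are deterministic and positive, with
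\begin{equation}
\label{STEP}
\sum_{n\geq1}a_n=\sum_{n\geq1}b_n=\infty, \hspace{1cm} \sum_{n\geq1}(a_n^2+b_n^2)<\infty.
\end{equation}

\noindent
The case $a_n=b_n$ goes back to Bardou, Frikha and Pag\`es \cite{BFP}. With two time scales, the proofs in \cite{BCG}
use a different martingale decomposition for each estimator and treat fast and slow steps separately. They call on
the LIL and the QSL for $(\tn)$, see \cite{Pel}, on the LIL and the QSL for martingales \cite{Stout,Bercu}, and on the
two-time-scale central limit theorem of Mokkadem and Pelletier \cite{MP}. None of these five results is used here.
Later, Costa and Gadat \cite{CG} obtained risk bounds and a central limit theorem for a variant based on the averaged
quantile. Cr\'epey, Frikha, Louzi and Pag\`es \cite{CFLP} proved a central limit theorem for a nested version of the
convexified algorithm with $b_n=1/(n+1)$, under a moment of order larger than $2$. We know of no other proof of the
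QSL or the LIL of \cite{BCG}.

\vspace{1ex}
\noindent
Several of our ingredients have a history. Kersting \cite{Ker} and Ruppert \cite{Rup} derived limit theorems for
Robbins--Monro processes from almost sure approximations by weighted sums. Absorbing the increments of one component
into the other through the factor $b_n/a_n$ is a familiar device for two time scales \cite{KT,MP}, and a version of it
is central in \cite{BCG}. Exponential Lyapunov functions are classical in drift analysis \cite{Hajek} and were applied
to $(\tn)$ in \cite{CG}. Summing a squared recursion is the usual route to a QSL \cite{Bercu,Duflo}. Finally, condition
\eqref{MOM} below is the one-sided form of Lai's condition for delayed sums \cite{Lai}, and truncation at two levels is
standard in that subject. The simplification comes from comparing the updates pathwise with those obtained by freezing
$\tn$ at $\ta$, and from controlling all the resulting errors with Lemma \ref{L-EXP}.

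\section{Main results}
\label{S-MR}

Throughout the paper, $\vtn$ denotes either of the estimators $\widehat\vartheta_n$ and $\widetilde\vartheta_n$.
We begin with consistency.

\begin{thm}
\label{T-CVG}
If $X$ is square integrable and \eqref{STEP} holds, then $\tn\to\ta$ and $\vtn\to\vta$ almost surely.
\end{thm}

\noindent
The rates of convergence require two hypotheses.
\begin{itemize}
\item[$(\mathcal H_1)$] We have $f(\ta)>0$ and $F(\theta)=\alpha+f(\ta)(\theta-\ta)+O((\theta-\ta)^2)$ as
$\theta\to\ta$.
\item[$(\mathcal H_2)$] The steps are $a_n=a_1n^{-a}$ and $b_n=b_1n^{-b}$, where $a_1,b_1>0$ and $1/2<a<b\leq1$.
When $b=1$, we also ask that $b_1>1/2$.
\end{itemize}
In order to cover all values of $b$ at once, put
\begin{equation*}
\tau^2=\frac{\mathrm{Var}((X-\ta)^+)}{(1-\alpha)^2},\qquad
d=2-\frac{\rI_{\{b=1\}}}{b_1},\qquad
\Gamma=\frac{b_1\tau^2}{d},\qquad
B_n=\sum_{k=1}^n\frac1{k^b}.
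\end{equation*}
Both $\tau$ and $d$ are positive. In explicit terms,
\begin{equation*}
\begin{array}{llll}
b=1: & \quad\Gamma=\dfrac{b_1^2\tau^2}{2b_1-1}, & \quad B_n\sim\log n, & \quad\log B_n\sim\log\log n,\\[2.5ex]
b<1: & \quad\Gamma=\dfrac{b_1\tau^2}{2}, & \quad B_n\sim\dfrac{n^{1-b}}{1-b}, & \quad\log B_n\sim(1-b)\log n.
\end{array}
\end{equation*}

\begin{thm}
\label{T-QSL}
If $X$ is square integrable and $(\mathcal H_1)$, $(\mathcal H_2)$ hold, then
\begin{equation}
\label{QSL}
\lim_{n\to\infty}\frac1{B_n}\sum_{k=1}^n(\vartheta_k-\vta)^2=\Gamma\as
\end{equation}
\end{thm}

\begin{thm}
\label{T-LIL}
Suppose that $\dE[|X|^p]<\infty$ for some $p>2$ and that $(\mathcal H_1)$, $(\mathcal H_2)$ hold. Then
\begin{equation}
\label{LIL}
\limsup_{n\to\infty}\;\pm\Bigl(\frac{n^b}{2\log B_n}\Bigr)^{1/2}(\vtn-\vta)=\sqrt\Gamma\as
\end{equation}
for both signs, provided that
\begin{equation}
\label{MOM}
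\dE\Bigl[\Bigl(\frac{X^2}{\log X}\Bigr)^{1/b}\rI_{\{X>2\}}\Bigr]<\infty.
\end{equation}
This condition is automatic when $b=1$, and more generally when $p\geq2/b$. If it fails, then so does \eqref{LIL},
because
\begin{equation}
\label{NOLIL}
\limsup_{n\to\infty}\Bigl(\frac{n^b}{\log n}\Bigr)^{1/2}|\vtn-\vta|=\infty\as
\end{equation}
\end{thm}

\begin{rem}
Theorem 3.3 of \cite{BCG} asserts \eqref{LIL} for $b<1$ without \eqref{MOM}, and it cannot be proved in that form.
The Student distribution with three degrees of freedom meets all of its assumptions, yet violates \eqref{MOM} whenever
$b<2/3$. The gap lies in Lemma 5.4 of \cite{BCG}, which needs a series with terms of order $n^{-bp/2}$ to converge.
Theorem \ref{T-LIL} establishes the assertion in every case where it is true. Here and below, we refer to the arXiv
text of \cite{BCG}, which we have not compared with the journal version.
\end{rem}

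\noindent
Our last statement is the joint asymptotic normality.

\begin{thm}
\label{T-AN}
If $X$ is square integrable and $(\mathcal H_1)$, $(\mathcal H_2)$ hold, then
\begin{equation}
\label{AN}
\begin{pmatrix} n^{a/2}(\tn-\ta)\\ n^{b/2}(\vtn-\vta)\end{pmatrix}
\overset{\mathcal L}{\longrightarrow}
\cN\left(0,\begin{pmatrix}\Gamma_0&0\\0&\Gamma\end{pmatrix}\right),
\hspace{1cm}\Gamma_0=\frac{a_1\alpha(1-\alpha)}{2f(\ta)}.
\end{equation}
\end{thm}

\begin{rem}
Apart from the correction above, these statements contain Theorems 3.1 to 3.4 of \cite{BCG}. Indeed, the expansion in
$(\mathcal H_1)$ follows from their assumption $(\mathcal A_1)$ that $f'$ is bounded near $\ta$, and their assumption
$(\mathcal A_2)$ is not used. In addition, a second moment replaces the moment of order $>2$ in the QSL and the moment
of order $>2/a$ in the asymptotic normality.
\end{rem}

\section{Our linearization approach}
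\label{S-LA}

We write $\dE_n$ for the conditional expectation given $\cF_n$. For random sequences, the symbols $O$ and $o$ are
understood almost surely, with constants that may depend on the sample path. Besides the strong law of large numbers,
the Borel--Cantelli lemmas and Lindeberg's theorem, we use three classical facts.
\begin{itemize}
\item[(F1)] \emph{Robbins--Siegmund theorem} \cite{RS}. Let $V_n,A_n,C_n$ be finite, nonnegative and adapted, with
$\dE_n[V_{n+1}]\leq V_n+A_n-C_n$ and $\sum A_n<\infty$ a.s. Then, almost surely, $V_n$ has a finite limit and
$\sum C_n<\infty$.
\item[(F2)] \emph{Strong law for martingales} \cite{Duflo}. A square integrable martingale $(M_n)$ converges a.s. on
$\{\langle M\rangle_\infty<\infty\}$, and $M_n=o(\langle M\rangle_n)$ a.s. on the complement.
\item[(F3)] \emph{Kolmogorov's LIL} \cite{Kol}. Let $M_n$ be the partial sums of independent centered random variables,
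with $\sigma_n^2=\mathrm{Var}(M_n)\to\infty$. If $|M_n-M_{n-1}|$ is bounded by a deterministic sequence which is
$o(\sigma_n/\sqrt{\log\log\sigma_n^2})$, then $\limsup M_n/\sqrt{2\sigma_n^2\log\log\sigma_n^2}=1$ a.s.
\end{itemize}

\noindent
Let $e_n=\tn-\ta$ and $D_n=\vtn-\vta$ be the two errors, and define
\begin{equation*}
\eta_n=\alpha-\rI_{\{X_n\leq\ta\}},\hspace{1cm}\xi_n=\ta+\frac{(X_n-\ta)^+}{1-\alpha}-\vta.
\end{equation*}
The pairs $(\eta_n,\xi_n)$ are independent, identically distributed and, by \eqref{DEFSQ}, centered. Their components
have variances $\alpha(1-\alpha)$ and $\tau^2$, and $\xi_n$ is bounded from below. The difference
$$
J_{n+1}=\eta_{n+1}-U_{n+1}=\rI_{\{X_{n+1}\leq\tn\}}-\rI_{\{X_{n+1}\leq\ta\}}
$$
vanishes unless $X_{n+1}$ lies between $\tn$ and $\ta$, and
\begin{equation}
\label{J}
\dE_n[J_{n+1}]=-\dE_n[U_{n+1}]=F(\tn)-\alpha,\qquad \dE_n[J_{n+1}^2]=\dE_n[|J_{n+1}|]=|F(\tn)-\alpha|.
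\end{equation}
Our first lemma puts the two algorithms in the same form. We shall not need to distinguish them afterwards.

\begin{lem}
\label{L-DEC}
There are a constant $\kappa$ and an adapted sequence $(R_n)$ such that
\begin{equation}
\label{DEC}
D_{n+1}=(1-b_n)D_n+b_n\bigl(\xi_{n+1}+\kappa U_{n+1}+R_{n+1}\bigr),
\end{equation}
\begin{equation}
\label{REM}
|R_{n+1}|\leq\frac{2|e_n|}{1-\alpha},\hspace{1cm}
|\dE_n[R_{n+1}]|\leq\frac{2|e_n|\,|F(\tn)-\alpha|}{1-\alpha}.
\end{equation}
\end{lem}

\begin{proof}
The indicator $\rI_{\{X_{n+1}>\tn\}}$ equals both $\rI_{\{X_{n+1}>\ta\}}-J_{n+1}$ and $1-\alpha+U_{n+1}$. Multiplying
the first expression by $X_{n+1}-\ta$ and the second by $\ta$, and adding, we get
$$
Y_{n+1}=\vta+\xi_{n+1}+\frac{\ta U_{n+1}-(X_{n+1}-\ta)J_{n+1}}{1-\alpha}.
$$
The second expression also shows that $Z_{n+1}=Y_{n+1}-\tn U_{n+1}/(1-\alpha)$, that is
$$
Z_{n+1}=\vta+\xi_{n+1}-\frac{e_nU_{n+1}+(X_{n+1}-\ta)J_{n+1}}{1-\alpha}.
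$$
This is \eqref{DEC}, with $\kappa=\ta/(1-\alpha)$ for $\widehat\vartheta_n$ and $\kappa=0$ for $\widetilde\vartheta_n$.
As $|U_{n+1}|\leq1$ and $|(X_{n+1}-\ta)J_{n+1}|\leq|e_n||J_{n+1}|$, the bounds \eqref{REM} follow from \eqref{J}.
\end{proof}

\noindent
Limits will be identified by a well-known deterministic lemma in the style of Chung \cite{Chung}.

\begin{lem}
\label{L-DET}
Let $u_{n+1}=(1-d_n\gamma_n)u_n+r_n\gamma_n+w_n$, where $0<\gamma_n\to0$, $\sum\gamma_n=\infty$, $d_n\to d_\infty>0$,
$r_n\to r$ and $\sum w_n$ converges. Then $u_n\to r/d_\infty$.
\end{lem}

\begin{proof}
The sequence $v_n=u_n-r/d_\infty+\sum_{k\geq n}w_k$ satisfies $v_{n+1}=(1-d_n\gamma_n)v_n+o(\gamma_n)$. Given
$\veps>0$, we thus have $|v_{n+1}|-\veps\leq(1-d_n\gamma_n)(|v_n|-\veps)$ for large $n$. Since
$\sum d_n\gamma_n=\infty$, iteration gives $\limsup|v_n|\leq\veps$.
\end{proof}

\noindent
Almost sure rates will come from the next lemma, which is our main tool.

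\begin{lem}
\label{L-EXP}
Let $(x_n)$, $(\gamma_n)$, $(w_n)$ and $(K_n)$ be adapted real sequences such that
$$
x_{n+1}=(1-\gamma_n)x_n+w_{n+1},\hspace{1cm}|w_{n+1}|\leq K_n.
$$
Let $s>0$, and suppose that $\gamma_n\to0$ and $\liminf n\gamma_n>s$ a.s.
\begin{itemize}
\item[(i)] Let $\lambda_n>0$ be deterministic with $\lambda_{n+1}/\lambda_n=1+(s+o(1))/n$. If
$$\dE_n[\exp(\lambda_{n+1}w_{n+1})]\leq1+O(\gamma_n),$$
then $\limsup\lambda_nx_n/\log n\leq2$ a.s.
\item[(ii)] If $n^sK_n=O(1)$, $n^s\dE_n[w_{n+1}]=O(\gamma_n)$ and $n^{2s}\dE_n[w_{n+1}^2]=O(\gamma_n)$, then
$$x_n=O(n^{-s}\log n).$$
\end{itemize}
\end{lem}

\begin{proof}
(i) The sequence $z_n=\lambda_nx_n$ satisfies $z_{n+1}=(1-g_n)z_n+\lambda_{n+1}w_{n+1}$, where
$g_n=\gamma_n-(s+o(1))/n$ is $\cF_n$-measurable. By assumption, $0<g_n<1$ for large $n$ and $\gamma_n=O(g_n)$. Hence, on
almost every path, there is a finite $C$ such that for large $n$,
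$$
\dE_n[\exp(z_{n+1})]\leq\exp\bigl((1-g_n)z_n+g_nC\bigr)\leq\exp(z_n)+\exp(C).
$$
Put $V_n=n^{-2}\exp(z_n)$. The adapted variables $A_n=(\dE_n[V_{n+1}]-V_n)^+$ are finite because $|w_{n+1}|\leq K_n$,
and we have just shown that $A_n=O(n^{-2})$. By (F1), $(V_n)$ is almost surely bounded, which means that
$z_n\leq2\log n+O(1)$.

(ii) Since $\exp(y)\leq1+y+y^2\exp(|y|)$, part (i) applies to $(x_n)$ and to $(-x_n)$ with $\lambda_n=n^s$.
\end{proof}

\section{Proofs of the almost sure results}
\label{S-AS}

\subsection{Consistency}
This part is standard.

\begin{proof}[Proof of Theorem \ref{T-CVG}]
By \eqref{ALGOQ} and \eqref{J},
$$
\dE_n[e_{n+1}^2]\leq e_n^2+a_n^2-2a_ne_n(F(\tn)-\alpha).
$$
The product $e_n(F(\tn)-\alpha)$ is nonnegative, and it stays away from zero when $|e_n|$ does. By (F1), $e_n^2$
converges and $\sum a_ne_n(F(\tn)-\alpha)<\infty$ a.s. As $\sum a_n=\infty$, the limit of $e_n^2$ is zero. Next, apply
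Lemma \ref{L-DET} to \eqref{DEC} with $\gamma_n=b_n$, $d_n=1$,
$$
r_n=\kappa\dE_n[U_{n+1}]+R_{n+1},\hspace{1cm}w_n=b_n\bigl(\xi_{n+1}+\kappa U_{n+1}-\kappa\dE_n[U_{n+1}]\bigr).
$$
Here $r_n\to0$ by \eqref{J} and \eqref{REM}, while $\sum w_n$ converges by \eqref{STEP} and (F2). Therefore
$D_n\to0$ a.s.
\end{proof}

\subsection{Reduction to independent random variables}
From now on, $X$ is square integrable, $(\mathcal H_1)$ and $(\mathcal H_2)$ are in force, and $\varphi=f(\ta)$. Fix
$n_0\geq3$ such that $\varphi a_n<1$ and $b_n<1$ for $n\geq n_0$. Starting from $T_{n_0}=S_{n_0}=0$, define
\begin{equation}
\label{LIN}
T_{n+1}=(1-\varphi a_n)T_n+a_n\eta_{n+1},\hspace{1cm}S_{n+1}=(1-b_n)S_n+b_n\xi_{n+1}.
\end{equation}

\begin{lem}
\label{L-LIN}
Almost surely, $e_n=T_n+o(n^{-a/2})$ and $D_n=S_n+o(n^{-b/2})$.
\end{lem}

\begin{proof}
We use Lemma \ref{L-EXP}(ii) three times.

$\bullet$ Write $F(\tn)-\alpha=\varphi_ne_n$, with $\varphi_n=\varphi$ if $e_n=0$. Then $\varphi_n\to\varphi$ a.s. by
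Theorem \ref{T-CVG}, and
$$
e_{n+1}=(1-\varphi_na_n)e_n+a_n\bigl(U_{n+1}-\dE_n[U_{n+1}]\bigr).
$$
The last term is conditionally centered and bounded by $a_n$. With $s=a/2$, we obtain
\begin{equation}
\label{RATE}
e_n=O(n^{-a/2}\log n).
\end{equation}

$\bullet$ The difference $x_n=e_n-T_n$ satisfies $x_{n+1}=(1-\varphi a_n)x_n+w_{n+1}$, where
$w_{n+1}=a_n(\varphi e_n-J_{n+1})$. By \eqref{J} and $(\mathcal H_1)$,
$$
|w_{n+1}|\leq a_n(1+\varphi|e_n|),\qquad\dE_n[w_{n+1}]=O(a_ne_n^2),\qquad\dE_n[w_{n+1}^2]=O(a_n^2|e_n|).
$$
In view of \eqref{RATE}, we may take $s=2a/3$, which proves the first assertion.

$\bullet$ Let $\delta_n=\kappa b_n/a_n$, so that $\kappa b_nU_{n+1}=\delta_n(e_{n+1}-e_n)$ by \eqref{ALGOQ}. According
to \eqref{DEC}, the sequence $x_n=D_n-S_n-\delta_{n-1}e_n$ satisfies $x_{n+1}=(1-b_n)x_n+w_{n+1}$, where
$$
w_{n+1}=\bigl((1-b_n)\delta_{n-1}-\delta_n\bigr)e_n+b_nR_{n+1}.
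$$
The coefficient of $e_n$ is $O(b_nn^{a-b})$, since $\delta_{n-1}-\delta_n=O(n^{a-b-1})$ and $1/n=O(b_n)$. Thus
\eqref{REM} gives $|w_{n+1}|\leq Cb_n|e_n|$ for some constant $C$, and together with \eqref{RATE},
$$
\dE_n[w_{n+1}]=b_n\,O\bigl((n^{a/2-b}+n^{-a})\log^2n\bigr),\qquad
\dE_n[w_{n+1}^2]=b_n\,O\bigl(n^{-a-b}\log^2n\bigr).
$$
Consequently, any positive $s<\min(a,b-a/2)$ is admissible, with the extra constraint $s<b_1$ when $b=1$. By
$(\mathcal H_2)$, each of these upper bounds exceeds $b/2$, whence $x_n=o(n^{-b/2})$. Finally,
$\delta_{n-1}e_n=O(n^{a/2-b}\log n)=o(n^{-b/2})$.
\end{proof}

\noindent
It remains to study the linear recursions \eqref{LIN}. The sequence $u_n=n^b\dE[S_n^2]$ satisfies
\begin{align*}
u_{n+1}&=\Bigl(1+\frac1n\Bigr)^b(1-b_n)^2u_n+(n+1)^bb_n^2\tau^2\\
&=\bigl(1-(d+o(1))b_n\bigr)u_n+(b_1\tau^2+o(1))b_n,
\end{align*}
and Lemma \ref{L-DET} yields
\begin{equation}
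\label{VAR}
\lim_{n\to\infty}n^b\dE[S_n^2]=\Gamma.
\end{equation}
This calculation remains valid if the $\xi_n$ are replaced by any independent centered variables whose variances tend
to $\tau^2$.

\subsection{The quadratic strong law}
We show that the sum of squares itself obeys a recursion covered by Lemma \ref{L-DET}.

\begin{proof}[Proof of Theorem \ref{T-QSL}]
Let $Q_n=\sum_{k=n_0}^nS_k^2$. Squaring the recursion for $S_n$ and dividing by $b_n$ gives
\begin{equation}
\label{SQ}
\frac{S_{n+1}^2}{b_n}-\frac{S_n^2}{b_{n-1}}=-d_nS_n^2+2(1-b_n)S_n\xi_{n+1}+b_n\xi_{n+1}^2,
\end{equation}
where $d_n=2-b_n-(b_n^{-1}-b_{n-1}^{-1})\to d$. Sum \eqref{SQ} from $n_0$ to $n$. The first term on the right
contributes $-(d+o(1))Q_n+O(1)$. The second produces a martingale with bracket at most $4\tau^2Q_n$, which is
$o(Q_n)+O(1)$ by (F2). The third contributes $(b_1\tau^2+o(1))B_n$, by the strong law of large numbers and summation by
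parts, as $(b_n)$ decreases and $B_n\to\infty$. Since $S_{n+1}^2=Q_{n+1}-Q_n$, we arrive at
$$
\frac{Q_{n+1}-Q_n}{b_n}=-(d+o(1))Q_n+(b_1\tau^2+o(1))B_n.
$$
As $B_n/B_{n+1}=1-o(b_n)$, the ratio $q_n=Q_n/B_n$ therefore satisfies
$$
q_{n+1}=\bigl(1-(d+o(1))b_n\bigr)q_n+(b_1\tau^2+o(1))b_n,
$$
and $q_n\to\Gamma$ a.s. by Lemma \ref{L-DET}. Lemma \ref{L-LIN} gives $\sum_{k=n_0}^n(D_k-S_k)^2=o(B_n)$, so that
\eqref{QSL} follows from the triangle inequality in $\ell^2$.
\end{proof}

\subsection{The law of iterated logarithm}
For any sequence $y=(y_n)$, put
$$
S_{n+1}(y)=\frac1{P_n}\sum_{k=n_0}^nb_kP_ky_{k+1},\hspace{1cm}P_n=\prod_{k=n_0}^n(1-b_k)^{-1}.
$$
This solves the second recursion in \eqref{LIN} with $y$ in place of $\xi$. In particular, $S_n=S_n(\xi)$.

\begin{proof}[Proof of Theorem \ref{T-LIL}]
By Lemma \ref{L-LIN}, we may replace $\vtn-\vta$ by $S_n$ in \eqref{LIL} and \eqref{NOLIL}. Choose $c$ with
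$b/p<c<b/2$, and define $\xi'$ by $\xi=\xi'+\xi''-m$, where
$$
\xi''_{n+1}=\xi_{n+1}\rI_{\{\xi_{n+1}>n^c\}},\hspace{1cm}m_{n+1}=\dE[\xi''_{n+1}]=O(n^{-c(p-1)}).
$$
Since $c(p-1)>b/2$, Lemma \ref{L-EXP}(ii), with $s$ slightly larger than $b/2$, shows that $S_n(m)=o(n^{-b/2})$.

$\bullet$ \emph{The bounded part.} The variables $\xi'_n$ are independent and centered, their variances tend to
$\tau^2$, and $|\xi'_{n+1}|\leq Cn^c$ for a constant $C$ because $\xi_{n+1}$ is bounded from below. By \eqref{VAR}, the
variance of $M_n=P_nS_{n+1}(\xi')$ satisfies $\sigma_n^2\sim\Gamma n^{-b}P_n^2$. As $\log P_n\sim b_1B_n$, this implies
$\log\sigma_n^2\sim db_1B_n$. Hence $\sigma_n\to\infty$ and $\log\log\sigma_n^2\sim\log B_n=O(\log n)$. Moreover,
$|M_n-M_{n-1}|\leq Cb_nP_nn^c=O(\sigma_nn^{c-b/2})$. We can thus apply (F3) to $\pm M_n$, and this is exactly
\eqref{LIL} for $S_n(\xi')$.

$\bullet$ \emph{Conclusion for $b=1$.} As $\sigma_n\to\infty$, we have $1/P_n=o(n^{-b/2})$. Therefore, whatever the
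value of $b$, changing finitely many terms of $y$ changes $S_n(y)$ by $o(n^{-b/2})$. When $b=1$, the probabilities
$\dP(\xi_1>n^c)=O(n^{-cp})$ are summable. Almost surely, $\xi''_n$ then vanishes for large $n$, so that
$S_n(\xi'')=o(n^{-1/2})$ and \eqref{LIL} is proved.

$\bullet$ \emph{Conclusion for $b<1$.} Let $t_n=(n^b\log n)^{1/2}$. As $x\to\infty$, the number of integers $n$ with
$t_n<x$ is equivalent to a constant times $(x^2/\log x)^{1/b}$. Besides, $\xi_1$ is an increasing affine function of
$\max(X_1,\ta)$. By Fubini's theorem, for each fixed $\veps>0$,
\begin{equation}
\label{BC}
\eqref{MOM}\quad\Longleftrightarrow\quad\sum_n\dP(\xi_1>\veps t_n)<\infty.
\end{equation}
Suppose first that \eqref{MOM} holds. Fix $\veps>0$ and set
$$
y_{n+1}=\xi''_{n+1}\rI_{\{\xi_{n+1}\leq\veps t_n\}},\qquad\rho=cp-b>0,\qquad\lambda_{n+1}=\frac{\rho\,t_n}{\veps b_1}.
$$
Then $0\leq\lambda_{n+1}b_ny_{n+1}\leq\rho\log n$, and consequently
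$$
\dE_n[\exp(\lambda_{n+1}b_ny_{n+1})]\leq1+n^\rho\,\dP(\xi_1>n^c)=1+O(b_n).
$$
Lemma \ref{L-EXP}(i), with $s=b/2$, gives
$$
\limsup_{n\to\infty}\Bigl(\frac{n^b}{\log n}\Bigr)^{1/2}S_n(y)\leq\frac{2\veps b_1}{\rho}\as
$$
By \eqref{BC}, $y$ and $\xi''$ almost surely differ in finitely many terms, so the same bound holds for $S_n(\xi'')$.
Since $S_n(\xi'')\geq0$ and $\veps$ is arbitrary, $S_n(\xi'')=o((n^{-b}\log n)^{1/2})$. As $\log B_n\sim(1-b)\log n$,
this proves \eqref{LIL}.

If \eqref{MOM} fails, then \eqref{BC} and the second Borel--Cantelli lemma show that $\limsup\xi_{n+1}/t_n=\infty$ a.s.
Now $b_n\xi_{n+1}\leq|S_{n+1}|+|S_n|$ and $b_nt_n=b_1(n^{-b}\log n)^{1/2}$, which forces \eqref{NOLIL}.
\end{proof}

\section{Proof of the asymptotic normality}
\label{S-AN}

\begin{proof}[Proof of Theorem \ref{T-AN}]
By Lemma \ref{L-LIN}, it is enough to consider the vector $(n^{a/2}T_n,n^{b/2}S_n)$. The variance of its second
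component is handled by \eqref{VAR}. For $u_n=n^a\dE[T_n^2]$ and $v_n=n^{(a+b)/2}\dE[T_nS_n]$, the recursions
\eqref{LIN} and the inequality $a<b$ give
\begin{align*}
u_{n+1}&=\bigl(1-(2\varphi+o(1))a_n\bigr)u_n+\bigl(a_1\alpha(1-\alpha)+o(1)\bigr)a_n,\\
v_{n+1}&=\bigl(1-(\varphi+o(1))a_n\bigr)v_n+O\bigl(n^{(a-b)/2}\bigr)a_n.
\end{align*}
By Lemma \ref{L-DET}, $u_n\to\Gamma_0$ and $v_n\to0$. The covariance matrix thus converges to the one in \eqref{AN}.

We are left with Lindeberg's condition. We have $n^{b/2}S_n=\sum_{k=n_0}^{n-1}\beta_{n,k}\xi_{k+1}$, where
$$
\beta_{n,k}=(k+1)^{b/2}b_k\prod_{j=k+1}^{n-1}\Bigl(1+\frac1j\Bigr)^{b/2}(1-b_j).
$$
The factor of index $j$ is positive and equals $1-(d/2+o(1))b_j$. Hence $\beta_{n,k}\leq Ck^{-b/2}$ uniformly in $n$,
and $\beta_{n,k}\to0$ for each fixed $k$. It follows that $\max_k\beta_{n,k}\to0$. The same argument applies to the
weights $\beta'_{n,k}$ of the $\eta_{k+1}$ in $n^{a/2}T_n$, for which the factors are $1-(\varphi+o(1))a_j$. Let
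$\omega_{n,k}=\max(\beta_{n,k},\beta'_{n,k})$ and $\omega_n=\max_k\omega_{n,k}$, so that $\omega_n\to0$. The sums
$\sum_k\omega_{n,k}^2$ are bounded, since the two variances converge. Writing $\zeta=(\eta_1^2+\xi_1^2)^{1/2}$, the
Lindeberg sum at level $\veps>0$ of the independent vectors $(\beta'_{n,k}\eta_{k+1},\beta_{n,k}\xi_{k+1})$ is at most
$$
\dE\bigl[\zeta^2\rI_{\{\omega_n\zeta>\veps\}}\bigr]\sum_{k=n_0}^{n-1}\omega_{n,k}^2,
$$
which tends to zero because $\dE[\zeta^2]<\infty$. Lindeberg's theorem now gives \eqref{AN}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP}
O.~Bardou, N.~Frikha, and G.~Pag\`es.
Computing VaR and CVaR using stochastic approximation and adaptive unconstrained importance sampling.
{\em Monte Carlo Methods Appl.}, 15:173--210, 2009.

\bibitem{Bercu}
B.~Bercu.
On the convergence of moments in the almost sure central limit theorem for martingales with statistical applications.
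{\em Stochastic Process. Appl.}, 111:157--173, 2004.

\bibitem{BCG}
B.~Bercu, M.~Costa, and S.~Gadat.
Stochastic approximation algorithms for superquantiles estimation.
arXiv:2007.14659, 2020. Journal version: {\em Electron. J. Probab.}, 26, no.~84, 1--29, 2021.

\bibitem{Chung}
K.~L. Chung.
On a stochastic approximation method.
{\em Ann. Math. Statist.}, 25:463--483, 1954.

\bibitem{CG}
M.~Costa and S.~Gadat.
Non asymptotic controls on a recursive superquantile approximation.
{\em Electron. J. Stat.}, 15, 2021. arXiv:2009.13174.

\bibitem{CFLP}
S.~Cr\'epey, N.~Frikha, A.~Louzi, and G.~Pag\`es.
Asymptotic error analysis of multilevel stochastic approximations for the value-at-risk and expected shortfall.
{\em Electron. J. Probab.}, 29, 2024. arXiv:2311.15333.

\bibitem{Duflo}
M.~Duflo.
{\em Random iterative models}. Springer-Verlag, Berlin, 1997.

\bibitem{Hajek}
B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with applications.
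{\em Adv. in Appl. Probab.}, 14:502--525, 1982.

\bibitem{Ker}
G.~Kersting.
Almost sure approximation of the Robbins--Monro process by sums of independent random variables.
{\em Ann. Probab.}, 5:954--965, 1977.

\bibitem{Kol}
A.~Kolmogoroff.
\"Uber das Gesetz des iterierten Logarithmus.
{\em Math. Ann.}, 101:126--135, 1929.

\bibitem{KT}
V.~Konda and J.~N. Tsitsiklis.
Convergence rate of linear two-time-scale stochastic approximation.
{\em Ann. Appl. Probab.}, 14:796--819, 2004.

\bibitem{Lai}
T.~L. Lai.
Limit theorems for delayed sums.
{\em Ann. Probab.}, 2:432--440, 1974.

\bibitem{MP}
A.~Mokkadem and M.~Pelletier.
Convergence rate and averaging of nonlinear two-time-scale stochastic approximation algorithms.
{\em Ann. Appl. Probab.}, 16:1671--1702, 2006.

\bibitem{Pel}
M.~Pelletier.
On the almost sure asymptotic behaviour of stochastic algorithms.
{\em Stochastic Process. Appl.}, 78:217--244, 1998.

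\bibitem{RM}
H.~Robbins and S.~Monro.
A stochastic approximation method.
{\em Ann. Math. Statist.}, 22:400--407, 1951.

\bibitem{RS}
H.~Robbins and D.~Siegmund.
A convergence theorem for non negative almost supermartingales and some applications.
In {\em Optimizing methods in statistics}, pages 233--257. Academic Press, 1971.

\bibitem{RU}
R.~T. Rockafellar and S.~Uryasev.
Optimization of conditional value-at-risk.
{\em J. Risk}, 2(3):21--41, 2000.

\bibitem{Rup}
D.~Ruppert.
Almost sure approximations to the Robbins--Monro and Kiefer--Wolfowitz processes with dependent noise.
{\em Ann. Probab.}, 10:178--187, 1982.

\bibitem{Stout}
W.~F. Stout.
A martingale analogue of Kolmogorov's law of the iterated logarithm.
{\em Z. Wahrscheinlichkeitstheorie verw. Geb.}, 15:279--290, 1970.

\end{thebibliography}

\end{document}
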